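\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\lieg{\mathfrak g}
\def\liel{\mathfrak l}
\def\liea{\mathfrak a}
\def\m{\mathfrak m}
\def\B{\mathcal B}
\def\CC{\mathcal C}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\OO{\mathcal O}
\def\Sch{\mathcal S}
\def\ZZ{\mathcal Z}
\def\Go{\G^{\mathrm{orb}}}
\def\inv{^{-1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
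\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title{Orbital integrals on real double coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a real reductive group and let $H$ and $K$ be the symmetric subgroups attached to two involutions, which need not commute. We determine which functions on the regular part of $H\backslash G/K$ are orbital integrals of test functions on $G$. Near each closed double coset they are exactly the combinations of finitely many fixed germs whose coefficients are smooth functions of the invariants. If the transversal symmetric pairs are nice or have even multiplicities, then orbital integrals are characterized by support and growth conditions together with explicit conditions along the walls. This extends Bouaziz's theorem from groups to double coset spaces. For arbitrary pairs the remaining obstruction at each deeper point is finite dimensional.
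\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of real points of a connected reductive group $G_\C$, and let $\sigma$ and $\theta$ be involutions of $G_\C$ defined over $\R$. We only require that the group they generate acts on the connected center through a finite quotient. Let $H$ and $K$ be open subgroups of $G^\sigma$ and $G^\theta$. By the work of Matsuki \cite{Mat} and of Helminck and Schwarz \cite{HS}, the closed double cosets in $H\backslash G/K$ are covered by finitely many translated tori. To do analysis on this space one has to know its test functions. These are the \emph{orbital integrals\/} $O_f$, $f\in C_c^\infty(G)$, where $O_f(y)$ is the integral of $f$ over $HyK$ and $y$ runs through the set $G'$ of regular points. They are singular where the tori meet. Our aim is to say exactly which functions on $G'$ arise in this way.

Let $HxK$ be closed. Its normal space $V_x$ is the isotropy representation of a reductive symmetric pair, and we call it the transversal at $x$. The invariant polynomials give a mapping $\pi\colon V_x\to\R^r$. The rank of the semisimple part of the pair is the \emph{depth\/} of $x$. The points of depth $0$ form $G'$, which is the set where a discriminant $\Delta$ does not vanish. The points of depth $1$ form the walls. Let $\phi$ be a smooth $H\times K$-invariant function on $G'$ which vanishes outside $H\Omega K$ for some compact set $\Omega$. We say that $\phi$ is \emph{moderate\/} if there is an $M$ such that $\Delta^Mz\phi$ is bounded for every $z$ in the center of the enveloping algebra of $\lieg$. For all $G$, $\sigma$ and $\theta$ we prove the following.

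\begin{itemize}
\item Each transversal carries finitely many functions $\Gamma_1,\dots,\Gamma_s$, analytic on the regular set and homogeneous up to logarithms. The function $\phi$ is an orbital integral if and only if near each closed double coset
$$
\phi=(F_1\circ\pi)\Gamma_1+\dots+(F_s\circ\pi)\Gamma_s,\qquad F_k\in C^\infty(\R^r).
$$
This is an equality, with no remainder term (Corollary \ref{cor:shalika}).
\item Orbital integrals are moderate, and for fixed $M$ and $\Omega$ they form a closed subspace of the moderate functions (Corollary \ref{cor:closed}).
\item Let $x$ have depth at least $2$. Suppose that $\phi$ is moderate and is locally an orbital integral at the nearby points of smaller depth. Then it is locally an orbital integral at $x$ if and only if finitely many smooth functions on the stratum of $x$ vanish near $x$ (Corollary \ref{cor:defect}).
\end{itemize}

Call a symmetric pair \emph{robust\/} if in each irreducible factor of its complexification the numbers $m_\alpha+m_{2\alpha}$ are all at most $2$ or are all even. Here $\alpha$ runs through the indivisible restricted roots and $m_\alpha$ is the multiplicity. The first alternative is Sekiguchi's niceness condition \cite{Se}. For robust transversals the obstruction vanishes, and one does not need to know the germs in higher rank.

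\begin{itemize}
\item If the transversals are robust, then $\phi$ is an orbital integral if and only if it is moderate and satisfies, along each wall, the classical conditions for integrals over quadrics (Theorem \ref{thm:main}).
\item In this case smooth transfer between two real forms of a double coset space can be checked on the regular set and the walls (Corollary \ref{cor:transfer}).
\end{itemize}

The hypothesis holds for conjugation and twisted conjugation on a group and for $G_\C/G_\R$. It also holds whenever $\sigma$ and $\theta$ are conjugate over $\C$ to one involution which is split, or of type $\GL_{2n}/(\GL_n\times\GL_n)$, $\GL_{2n}/\Sp_{2n}$ or $\mathsf E_6/\mathsf F_4$. We do not know whether the obstruction is ever nonzero for the other pairs.

For conjugation on a real reductive group or its Lie algebra, Bouaziz \cite{B1,B2} proved that Harish-Chandra's conditions characterize orbital integrals. Harinck \cite{Ha} treated $G_\C/G_\R$ and Renard \cite{Re} treated twisted conjugation. In these cases all multiplicities are $2$, so that the radial parts reduce to operators with constant coefficients. Rank one goes back to Meth\'ee \cite{Me} and Tengstrand \cite{Te}. Beyond this, the results known to us describe the singularities of orbital integrals for particular pairs \cite{AK,HJ}. Our first statement is the real analogue of the $p$-adic germ expansions of Shalika and Vign\'eras \cite{Sh,Vi}, extended to symmetric spaces in \cite{RR,Fl}. For compact isotropy groups it is a case of Schwarz's theorem \cite{Sc}.

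We use the transversals of \cite{HS} and one result of Bellamy, Levasseur, Nevins and Stafford \cite{BLNS}, namely that the algebra of radial parts of a robust pair is simple. The idea of drawing analytic conclusions from the simplicity of such an algebra is due to Wallach \cite{Wa} and to Levasseur and Stafford \cite{LS}. Playing homogeneity against the Fourier transform is a familiar device for invariant distributions (see \cite{AG}). Here we apply it to test functions, after reconstructing them from their germs by a dyadic decomposition. No Plancherel or inversion formula is needed.

\section{Transversals and orbital integrals}

Fix a real bilinear form $B$ on $\lieg$ which is invariant under $G$, $\sigma$ and $\theta$, and whose complexification is negative definite on a compact form (cf.\ \cite[\S 2]{HS}). It is nondegenerate on the Lie algebra of every reductive algebraic subgroup, and we use it to normalize all invariant measures. We write $C^\infty_\Omega$ for the smooth functions with support in a compact set $\Omega$. We assume that $H$ and $K$ are connected; Remark \ref{rem:components} removes this assumption from the main results.

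\subsection{Symmetric modules}
Let $\liel\oplus V$ be the Lie algebra of a $\sigma$-stable reductive algebraic subgroup of $G$, decomposed into the $+1$ and $-1$ eigenspaces of $\sigma$. Let $L$ be the connected group with Lie algebra $\liel$. We call the $L$-module $V$ a \emph{symmetric module}. The following facts are in \cite{KR,OM}.

We have $V=Z\oplus V_1$, where $Z=V^L$ is central and $V_1$ lies in the derived algebra. The algebra $R=\C[V]^L$ is freely generated by real homogeneous polynomials $p_1,\dots,p_r$, and $r$ is the rank of $V$. The closed orbits are those which meet a Cartan subspace. There are finitely many Cartan subspaces up to conjugacy, and $\pi=(p_1,\dots,p_r)$ is proper on each of them.

Let $\m=(p_1,\dots,p_r)\subset R$ and $n=\dim V$. Choose a common multiple $d$ of the degrees and set $\rho=(\sum p_i^{2d/\deg p_i})^{1/2d}$. Then $\rho$ is invariant and homogeneous of degree $1$. Let $\D$ be the algebra of invariant differential operators on $V$ with polynomial coefficients. Define the Fourier transform using $e^{-iB(v,\xi)}$. For $q\in R$ let $\partial(q)\in\D$ be the operator with $(\partial(q)f)^\wedge=q\hat f$.

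\subsection{Slices}\label{sec:slices}
Let $(Y,J)$ denote either $(G,H\times K)$ or $(V,L)$. Let $\ZZ$ be the center of the enveloping algebra in the first case and $\partial(R)$ in the second. Let $\pi_Y$ be the mapping given by real generators of the algebra of invariant regular functions.

We call $x\in Y$ \emph{semisimple\/} if $Jx$ is closed. Every orbit closure contains such a point. The normal space $V_x$ at a semisimple point, with the action of $J_x^0$, is a symmetric module. For $Y=V$ it is the centralizer of $x$ in $V$. For $Y=G$ the automorphism $\tau_x=\Ad(x)\theta\Ad(x)\inv\sigma$ is semisimple, and $V_x$ is the $(-1)$-eigenspace of $\sigma$ in its fixed algebra \cite[\S\S 3, 5]{HS}. The \emph{depth\/} of $x$ is the rank of $(V_x)_1$.

The set $Y'$ of points of depth $0$ is $\{\Delta\neq0\}$. Here $\Delta$ is the lowest coefficient, not identically zero, of the characteristic polynomial of $\ad x$ on $\liel\oplus V$, respectively of $\tau_x-1$. For $Y=G$ this follows from the formula $\tau_{\exp(v)x}=e^{2\ad v}\tau_x$, $v\in V_x$.

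We use Luna's slice theorem over $\R$ (\cite{Lu}, \cite[Appendix A]{AG}). Let $x$ be semisimple, and let $R$, $\D$ and $\pi$ refer to $V_x$. There is a smooth affine slice $S\ni x$, defined over $\R$, such that $J_\C\times^{(J_\C)_x}S\to Y_\C$ and $S\to(V_x)_\C$ are obtained by base change from \'etale mappings of the quotients. This has two consequences.
\begin{enumerate}
\item Let $W$ be a small neighborhood of $\pi_Y(x)$. There is a $J_x$-stable neighborhood $V_0$ of $0\in V_x$, identified with a subset of $S$, such that $J\times^{J_x}V_0$ maps diffeomorphically onto an open and closed subset $U$ of $\pi_Y\inv(W)$.
\item The algebra $\OO$ of $J_x^0$-invariant regular functions on $S$ is \'etale over $R$. Its elements are analytic functions of $\pi$ on $V_0$. The $J_x^0$-invariant differential operators on $S$ form $\OO\otimes_R\D$.
\end{enumerate}

For an invariant function $\phi$ let $\phi^x$ denote its restriction to $V_0$. Choose a $(J_\C)_x$-stable complement to the Lie algebra of $J_x$ in that of $J$, and use it for exponential coordinates along the orbits. Then each $z\in\ZZ$ gives an operator $z^x\in\OO\otimes_R\D$ with $(z\phi)^x=z^x\phi^x$. The symbol of $z^x$ at $0$ is the restriction to $V_x$ of the symbol of $z$.

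Take $F\in C_c^\infty(W)$ equal to $1$ near $\pi_Y(x)$, and let $\chi_x$ be $F\circ\pi_Y$ on $U$ and $0$ elsewhere. If $\Omega\subset Y$ is compact, then it is covered by the interiors of finitely many sets $\{\chi_{x_i}=1\}$, where each $x_i$ lies in the closure of an orbit through $\Omega$. The functions $\chi_i=\chi_{x_i}\prod_{j<i}(1-\chi_{x_j})$ have sum $1$ on $J\Omega$. We call them a \emph{partition for\/} $\Omega$. On every slice they are locally smooth functions of $\pi$. For such functions we have the Leibniz rule
\begin{equation}\label{eq:leibniz}
D\bigl((F\circ\pi)\phi\bigr)=\sum_\alpha\frac1{\alpha!}\bigl((\partial^\alpha F)\circ\pi\bigr)D_\alpha\phi,\qquad D\in\D,
\end{equation}
where the $D_\alpha\in\D$ are iterated commutators of $D$ with the $p_i$.

\subsection{Orbital integrals}
For $f\in C_c^\infty(Y)$ and $y\in Y'$ set
$$
O_f(y)=\int_{J/J_y^0}f(jy)\,dj.
$$
An invariant function on $Y'$ is \emph{orbital at\/} a semisimple point $x$ if it agrees with some $O_f$ near $x$. Since $\pi$ is proper on Cartan subspaces, it then agrees with $O_f$ on $U\cap Y'$ for $W$ small. \emph{Orbital everywhere\/} means orbital at every semisimple point.

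\begin{remark}\label{rem:components}
Suppose that $J$ is disconnected, and define $O_f$ by the same formula. Then $O_f$ is the sum of the $J/J^0$-translates of the orbital integral for $J^0$. Hence a $J$-invariant function is an orbital integral for $J$ if and only if it is one for $J^0$. Thus the results of the introduction hold for all open subgroups $H$ and $K$ once they hold for the identity components.
\end{remark}

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item The function $O_f$ is smooth on $Y'$, and $O_{Df}=DO_f$ for every invariant differential operator $D$.
\item An invariant function $\phi$ on $U\cap Y'$ equals $O_f$ for some $f\in C_c^\infty(U)$ if and only if $\phi^x=O_g$ for some $g\in C_c^\infty(V_0)$. One can take $f$ with support in a compact set which depends only on a compact subset of $V_0$ containing the support of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
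Near a regular orbit, $Y$ is finitely covered by $J/J_y^0\times V_0$. This gives smoothness. On this product $D=\sum u_k\otimes P_k$, where the $P_k$ are operators on $V_0$ and the $u_k$ are $J_y^0$-invariant elements of the enveloping algebra of $J$. Since $J$ is unimodular, $u_k$ multiplies integrals over $J/J_y^0$ by its constant term. It acts on constant functions by the same scalar, and (1) follows.

Every $f\in C_c^\infty(U)$ is obtained from some $\tilde f\in C_c^\infty(J\times V_0)$ by integrating over $J_x$. Let $g=\int_J\tilde f(j,\cdot)\,dj$. By Fubini's theorem, $(O_f)^x$ is a positive constant times the sum of the $J_x/J_x^0$-translates of $O_g$, and this sum is an orbital integral on $V_x$. Conversely, if $\phi^x=O_g$, then these translates are all equal. Now take $\tilde f=\alpha\otimes g$ for a suitable fixed $\alpha\in C_c^\infty(J)$.
\end{proof}

For an integer $M\geq1$ let $\B^M(V)$ be the space of smooth invariant functions $\phi$ on $V'$ for which the seminorms $\sup|\Delta^MD\phi|$, $D\in\D$, are finite. The gradients of the $p_i$ lie in $\D$, and they span the tangent space of a Cartan subspace at each regular point. Hence $\B^M(V)$ is a Fr\'echet space.

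\begin{lemma}\label{lem:bound}
The mapping $f\mapsto O_f$ extends to a continuous $\D$-linear mapping from the Schwartz space $\Sch(V)$ to $\B^1(V)$.
\end{lemma}

\begin{proof}
Let $v\in V'$. The covering $L/L_v^0\to Lv$ has bounded degree. For the volumes defined by $B$ its Jacobian is $|\Delta(v)|^{1/2}$. The $B$-volume on $Lv$ is at most a constant times the Euclidean volume. Now $Lv$ is open in a smooth fiber of $\pi$, which has dimension $n-r$ and bounded degree. By the Cauchy--Crofton formula its volume in a ball of radius $t$ is at most $Ct^{n-r}$, with $C$ independent of $v$. Hence $|\Delta|^{1/2}|O_f|\leq C\sup_u(1+|u|)^{n+1}|f(u)|$. Apply this to $Df$ and $\Delta Df$, and use the density of $C_c^\infty(V)$ in $\Sch(V)$.
\end{proof}

We denote the image of $\Sch(V)$ by $\I(V)$.

Suppose that $V_1$ has rank one. Let $Q(v)=B(v,v)$ have $p$ positive and $q$ negative squares on $V_1$, and set $\nu=(p+q)/2-1$. The regular orbits are the components of the quadrics $\{z\}\times\{Q=t\}$, where $z\in Z$ and $t\neq0$. For an invariant function $\phi$ let $\Phi(z,t)$ be the sum of $|t|^\nu\phi(z,v)/[L_v:L_v^0]$ over these components. If there are two components, let $\Phi^-(z,t)$ be the difference. Set
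$$
\eta(t)=t_+^\nu\ \ (q\text{ even}),\qquad (-t)_+^\nu\ \ (p\text{ even, }q\text{ odd}),\qquad t^\nu\log|t|\ \ (p,q\text{ odd}).
$$

\begin{proposition}[cf.\ \cite{Me,Te}]\label{prop:rankone}
If $pq=0$, then $\phi$ is orbital at $0$ if and only if, near $0$, it is a function of $(z,t)$ which is smooth up to $t=0$. If $pq\neq0$, then $\phi$ is orbital at $0$ if and only if, near $0$,
\begin{enumerate}
\item $\Phi=a(z,t)+\eta(t)b(z,t)$ with $a$ and $b$ smooth, and
\item $\Phi^-$ is smooth up to $t=0$ on each side where it is defined.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $pq=0$ is Whitney's theorem on even functions. Let $pq\neq 0$ and $\phi=O_f$. Up to a constant, $\Phi$ is the push-forward of $f$ by $Q$, so its Fourier transform in $t$ is $\int fe^{-isQ}$. By stationary phase this has an expansion $e^{\mp i\pi(p-q)/4}|s|^{-\nu-1}\sum c_j(z)s^{-j}$ as $s\to\pm\infty$, and the $c_j$ can be prescribed arbitrarily. These are exactly the expansions of the Fourier transforms of the compactly supported functions $\eta b$. The term $a$ is arbitrary because $Q$ is a submersion at some point of its zero set.

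There are two components for $t<0$ when $Q=|u|^2-w^2$ with $w\in\R$. The part of $f$ which is odd in $w$ has the form $wh(z,u,w^2)$. It contributes nothing to $\Phi$, and it gives $\Phi^-=\int h(z,u,|u|^2-t)\,du$ up to a constant. This is an arbitrary smooth function. The case $p=1$ is similar, and for $p=q=1$ one decomposes $f$ under both reflections.
\end{proof}

\section{Invariant differential operators}

Let $V$ be a symmetric module and let $\D_0\subset\D$ consist of the invariant elements of the left ideal generated by $\liel$. Then $\D_0$ annihilates invariant functions and invariant distributions. Let $E$ be the Euler vector field. We say that $D$ has \emph{degree\/} $k$ if $[E,D]=kD$.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item There are finitely many homogeneous $a_j\in\D$, with $a_1=1$, such that $\D=\sum_jRa_j\partial(R)+\D_0$.
\item Let $V=V_x$. After shrinking $S$, there are finitely many $a_j\in\D$ such that every $D\in\D$ acts on the functions $\phi^x$ as a finite sum of operators $Fa_jz^x$, where $F\in\OO$ and $z\in\ZZ$.
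\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the algebra of $L$-invariants of the quotient of $\C[V\times V]$ by the equations $[v,\xi]=0$. Grade it by the degree in $\xi$. For the filtration by order, the graded algebra of $\D/\D_0$ is a quotient of $C$.

Suppose that $v,\xi\in V_\C$ commute and that $v$ is nilpotent. By \cite{KR}, $v$ is $0$ or belongs to an $\mathfrak{sl}_2$-triple whose semisimple element lies in $\liel_\C$. This element has nonnegative weights on the centralizer of $v$. Hence the orbit closure of $(v,\xi)$ contains a point $(0,\xi_0)$. If $\xi_0$ is nilpotent, it also contains $(0,0)$. In particular this is so when $\xi$ is nilpotent. By Hilbert's criterion $C$ is finite over $R\otimes R$, and (1) follows by induction on the order.

For (2) choose generators $z_i$ of $\ZZ$ whose symbols generate the invariant polynomials. Let $\zeta_i\in\OO\otimes_RC$ be the symbol of $z_i^x$. The common zeros of the $\zeta_i(0,\cdot)$ are nilpotent. By the previous paragraph, the fiber at $x$ of the graded $\OO$-algebra $(\OO\otimes_RC)/(\zeta_i)$ is finite dimensional. This algebra is finitely generated, and its graded pieces are finite $\OO$-modules. By Nakayama's lemma we can shrink $S$ so that it vanishes in all large degrees. Again we finish by induction on the order.
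\end{proof}

For $\Omega\subset Y$ compact, let $\CC^M(\Omega)$ be the space of smooth invariant functions on $Y'$ which vanish outside $J\Omega$ and for which the seminorms $\sup|\Delta^Mz\phi|$, $z\in\ZZ$, are finite.

\begin{proposition}\label{prop:growth}
Let $\chi$ be $\chi_x$, or the member of a partition attached to $x$, with $W$ sufficiently small. For every $M$ there is an $M'$ such that $\phi\mapsto(\chi\phi)^x$, extended by zero, maps $\CC^M(\Omega)$ continuously to $\B^{M'}(V_x)$.
\end{proposition}

\begin{proof}
It is enough to make estimates near $0$ on a Cartan subspace $\liea$ of $V_x$. There the discriminants of $Y$ and $V_x$ are analytic and have the same zeros. By \L ojasiewicz's inequality we may use the second, which we call $\Delta$, at the cost of changing $M$.

Let $m_0$ bound the orders of the $a_j$ in Lemma \ref{lem:finite}(2). Choose powers $w_i$ of the $z_i$ of a common order $m>m_0+r$, and let $P_i$ be the radial part of $w_i^x$ on $\liea'=\liea\cap V_x'$. The principal symbols of the $P_i$ are analytic near $0\in\liea$ and have no common nonzero root there, since $\liea$ contains no nonzero nilpotent. Their other coefficients, and those of the radial parts of the $a_j$, are $O(|\Delta|^{-e})$ for some $e\geq1$.

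Around $v\in\liea'$ take the ball of radius $\delta=\kappa|\Delta(v)|^e$, with $\kappa$ a small constant. On this ball $|\Delta|$ is comparable to $|\Delta(v)|$. After rescaling to the unit ball, the $\delta^mP_i$ form a uniformly elliptic system with bounded coefficients and uniformly Lipschitz principal part. The interior elliptic estimate and Sobolev's inequality give
$$
|\partial^\alpha\psi(v)|\leq C\delta^{-|\alpha|}\sup_{\text{ball}}\Bigl(|\psi|+\sum_i|P_i\psi|\Bigr),\qquad|\alpha|\leq m_0.
$$
Taking $\psi=(z\phi)^x$ we bound $\Delta^{M'}a_j(z\phi)^x$ by seminorms of $\phi$, where $M'$ does not depend on $z$. Now use Lemma \ref{lem:finite}(2) and \eqref{eq:leibniz}.
\end{proof}

\section{Germs}\label{sec:germs}

In this section $V=V_1\neq0$. Let $A$ be the algebra of operators which $\D$ induces on the smooth invariant functions on $V'$. By Lemma \ref{lem:finite}, $A/\m^NA$ is a finitely generated graded right $\partial(R)$-module. Its part of degree zero is therefore finite dimensional. Hence there is a nonzero polynomial $b_N$ with
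\begin{equation}\label{eq:b}
b_N(E)\in\m^NA.
\end{equation}
Let $\G$ be the space of smooth invariant functions on $V'$ which are annihilated by $\partial(\m^N)$ for some $N$. It is an $A$-module, because $\partial(R)$ acts locally nilpotently on $\D$ by commutators. Let $\G_\lambda$ be the generalized eigenspace of $E$ in $\G$ for $\lambda\in\C$.

\begin{lemma}\label{lem:G}
We have $\G=\bigoplus\G_\lambda$, and $\G$ is a finitely generated torsion free $R$-module. Its elements are analytic on $V'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite}, $A/A\partial(\m^N)$ is generated over $R$ by finitely many $c_l$, with $c_1=1$. Suppose that $\partial(\m^N)\gamma=0$. Applying the gradients of the $p_i$, we see that the vector $(c_l\gamma)$ satisfies a fixed linear Pfaffian system with analytic coefficients on each $\liea'$. Since $\liea'$ has finitely many components, these $\gamma$ form a finite dimensional $E$-stable space of analytic functions. Hence $\G=\bigoplus\G_\lambda$.

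If $0\neq\gamma\in\G_\lambda$, then for some homogeneous $q$ the function $\partial(q)\gamma$ is nonzero and is annihilated by $\partial(\m)$. So $\lambda\in\Lambda+\{0,1,2,\dots\}$ for a fixed finite set $\Lambda$. It follows that a single $\partial(\m^N)$ annihilates $\G_\lambda$, so that $\dim\G_\lambda<\infty$. By \eqref{eq:b}, $\G_\lambda\subset\m\G$ unless $b_1(\lambda)=0$. Thus $\G$ is finitely generated. It is torsion free since it consists of continuous functions.
\end{proof}

Let $\F^M$ be the Fr\'echet space of smooth invariant functions $\phi$ on $V'$ such that each $\Delta^MD\phi$, $D\in\D$, is bounded on each annulus $\{a\leq\rho\leq b\}$, $0<a<b$. For $t>0$ set $\phi^t(v)=\phi(tv)$. Then $t\mapsto\phi^t$ is a smooth curve in $\F^M$ and $t\partial_t\phi^t=(E\phi)^t$. If $D$ has degree $k$, then $(D\phi)^t=t^kD(\phi^t)$. Also $(O_f)^t=O_{f^t}$.

\begin{definition}
A function $\phi\in\F^M$ \emph{decays\/} if $t^N\phi^t\to0$ in $\F^M$ as $t\to\infty$, for all $N$. It has the \emph{expansion\/} $\sum\phi_\lambda$ if the following hold. Each $\phi_\lambda\in\F^M$ is annihilated by a power of $E-\lambda$. For every $N$ only finitely many $\phi_\lambda$ with $\re\lambda\leq N$ are nonzero, and
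$$
t^{-N}\Bigl(\phi-\sum_{\re\lambda\leq N}\phi_\lambda\Bigr)^t\to0\quad\text{in }\F^M\text{ as }t\to0.
$$
\end{definition}

Expansions are unique and compatible with the action of $A$. By the Hahn--Banach theorem, the $\phi_\lambda$ lie in every closed dilation stable subspace of $\F^M$ which contains $\phi$.

\begin{proposition}\label{prop:expansion}
Every $\phi\in\B^M(V)$ decays and has an expansion. The term $\phi_\lambda$ lies in $\G_\lambda$ and depends continuously on $\phi$.
\end{proposition}

\begin{proof}
The function decays since $\rho^{2d}\in\D$. Elements of $R$ are bounded on annuli. So the seminorms attached to the operators $a_j\partial(q)$, $q$ homogeneous, define the topology of $\F^M$. The degrees of these operators are bounded above. Hence there is a $c$ such that the mappings $\phi\mapsto t^c\phi^t$, $0<t\leq1$, from $\B^M(V)$ to $\F^M$ are equicontinuous. By \eqref{eq:b},
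$$
b_N(t\partial_t)\phi^t=O(t^{N-c})\quad\text{in }\F^M.
$$
Invert each linear factor of $b_N(t\partial_t)$ by integrating from $0$ or from $1$. We obtain $\phi^t=\sum t^\lambda P_\lambda(\log t)+O(t^{N-c-1})$. Here $\lambda$ runs through the roots of $b_N$, and the $P_\lambda$ are polynomials with coefficients in $\F^M$ which depend continuously on $\phi$. Let $N$ grow. The identity $(\phi^t)^u=\phi^{tu}$ shows that $t^\lambda P_\lambda(\log t)=(\phi_\lambda)^t$, where $\phi_\lambda=P_\lambda(0)$. This gives the expansion.

We have $\phi_\lambda=0$ for $\re\lambda<-c$. If $q$ is homogeneous of degree $k>\re\lambda+c$, then $\partial(q)\phi_\lambda=(\partial(q)\phi)_{\lambda-k}=0$. Hence $\phi_\lambda\in\G_\lambda$.
\end{proof}

\begin{definition}
Set $\Go_\lambda=\{(O_f)_\lambda\mid f\in\Sch(V)\}$. The elements of the $A$-module $\Go=\bigoplus\Go_\lambda$ are the \emph{Shalika germs\/} of $V$.
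\end{definition}

\begin{lemma}\label{lem:borel}
Every formal series $\sum\gamma_\lambda$ with $\gamma_\lambda\in\Go_\lambda$ is the expansion of $O_f$ for a smooth function $f$ supported in the closed unit ball $\Omega$.
\end{lemma}

\begin{proof}
We use Eidelheit's theorem \cite[26.27]{MV}. It says that a linearly independent sequence of continuous functionals on a Fr\'echet space can be given arbitrary values, provided that each continuous seminorm dominates only a finite dimensional subspace of their span.

For $\ell_\lambda\in(\Go_\lambda)^*$ set $T_\lambda(f)=\ell_\lambda((O_f)_\lambda)$. This is a tempered distribution, and it vanishes only if $\ell_\lambda=0$. Suppose that a finite sum $T=\sum T_\lambda$ is bounded by a multiple of the $C^k$-norm on $C^\infty_\Omega$. For $f\in C_c^\infty(V)$ and $t$ large we have $f^t\in C^\infty_\Omega$, so $T(f^t)=O(t^k)$ as $t\to\infty$. But $T_\lambda(f^t)$ is $t^\lambda$ times a polynomial in $\log t$. Hence $T_\lambda=0$ for $\re\lambda>k$. If $T$ vanishes on $C_\Omega^\infty$, the same argument shows that every $T_\lambda$ is zero.
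\end{proof}

\section{The space of orbital integrals is closed}

Tensoring with a nuclear Fr\'echet space preserves surjections of Fr\'echet spaces \cite[Chs.\ 43, 44, 50]{Tr}. Thus vector valued Schwartz functions can be lifted through such a surjection. So can sequences $(\psi_j)_{j\in\mathbb Z}$ which are $O(2^{-N|j|})$ for all $N$. We call these sequences \emph{rapid}.

\begin{definition}
A symmetric module $V$ has \emph{property\/} (P) if the following hold for every $M\geq1$.
\begin{enumerate}
\item $\I(V)$ is closed in $\B^M(V)$.
\item An element of $\B^M(V)$ lies in $\I(V)$ if and only if it is orbital everywhere.
\item For each $a$ there is a compact $\Omega\subset V$ such that every element of $\I(V)$ which vanishes for $\rho>a$ equals $O_f$ for some $f\in C^\infty_\Omega$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\Omega\subset Y$ be compact. Suppose that $V_x$ has property (P) for every semisimple $x$ in the closure of an orbit through $\Omega$. Then the elements of $\CC^M(\Omega)$ which are orbital everywhere form a closed subspace. There is a compact $\Omega_1$ such that each of them equals $O_f$ for some $f\in C^\infty_{\Omega_1}$.
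\end{lemma}

\begin{proof}
Take a partition for $\Omega$. By Proposition \ref{prop:growth}, $\phi_i=(\chi_i\phi)^{x_i}\in\B^{M'}(V_{x_i})$ depends continuously on $\phi$. If $\phi$ is orbital everywhere, then so is $\phi_i$ by Lemma \ref{lem:descent}, hence $\phi_i\in\I(V_{x_i})$. This is a closed condition.

Conversely, suppose that it holds for all $i$. Then $\phi_i=O_{g_i}$ with $g_i$ supported in a fixed compact set. Multiplying by an invariant cutoff function, we can take this set inside the slice. By Lemma \ref{lem:descent}, $\chi_i\phi=O_{f_i}$ with $f_i$ supported in a fixed compact set, and $\phi=\sum O_{f_i}$.
\end{proof}

For $V=V_1\neq0$ let $\F_0$ be the space of invariant functions on $V'$ which are orbital at every nonzero semisimple point. By Lemma \ref{lem:bound} and compactness, $\F_0\subset\F^1$. The space $\F_0$ is stable under $A$, under dilations and under multiplication by smooth functions of $\pi$ defined away from $0$.

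\begin{lemma}\label{lem:dyadic}
Let $V=V_1\neq0$ and suppose that $V_x$ has property (P) for every nonzero semisimple $x\in V$.
\begin{enumerate}
\item $\F_0$ is closed in $\F^M$ and contains $\I(V)$ and $\Go$.
\item Suppose that $\phi\in\F_0$ decays and has an expansion whose terms are Shalika germs. Then $\phi\in\I(V)$. If $\phi$ vanishes for $\rho>a$, then $\phi=O_f$ with $f$ supported in a compact set depending only on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regular points of an annulus lie in $L\Omega$ for a compact set $\Omega$ of nonzero semisimple points. A function $\phi$ lies in $\F_0$ if and only if $\chi(\rho)\phi$ is orbital everywhere for all $\chi\in C_c^\infty(0,\infty)$. So $\F_0$ is closed by Lemma \ref{lem:glue}. It contains $\I(V)$ because $C_c^\infty(V)$ is dense in $\Sch(V)$. Hence it contains $\Go$.

Let $\phi$ be as in (2). By Lemma \ref{lem:borel} we may assume that its expansion is zero. Choose $\chi\in C_c^\infty(1/2,2)$ such that $\sum_{j\in\mathbb Z}\chi(2^{-j}t)=1$ for $t>0$. Set $\psi_j=\chi(\rho)\phi^{2^j}$. Then
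\begin{equation}\label{eq:dyadic}
\phi(v)=\sum_j\psi_j(2^{-j}v).
\end{equation}
The sequence $(\psi_j)$ is rapid in the Fr\'echet space of elements of $\F_0$ supported in $\{1/2\leq\rho\leq2\}$. By Lemma \ref{lem:glue} this space is the image of a closed subspace of some $C^\infty_{\Omega_1}$. Lift $(\psi_j)$ to a rapid sequence $(f_j)$. Then $f(v)=\sum f_j(2^{-j}v)$ converges in $\Sch(V)$, and $O_f=\phi$. If $\phi$ vanishes for $\rho>a$, we can take $f_j=0$ for $2^{j-1}>a$.
\end{proof}

\begin{theorem}\label{thm:P}
Every symmetric module has property (P).
\end{theorem}

\begin{proof}
We use induction on $\dim V_1$. If $V_1=0$, then $O_f=f$ and there is nothing to prove. Let $V=V_1\neq0$. The induction hypothesis applies to the transversals at nonzero points. By Lemma \ref{lem:dyadic} and Proposition \ref{prop:expansion},
\begin{equation}\label{eq:I}
\I(V)=\{\phi\in\B^M(V)\cap\F_0\mid\phi_\lambda\in\Go_\lambda\text{ for all }\lambda\}.
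\end{equation}
This is a closed subspace, and Lemma \ref{lem:dyadic} also gives (3). If $\phi$ is orbital at $0$, then its terms are Shalika germs. Conversely, (3) applied to $\chi(\rho)\phi$, with $\chi$ compactly supported and equal to $1$ near $0$, shows that each $\phi\in\I(V)$ is orbital at $0$. Thus (2) holds.

Now let $V=Z\oplus V_1$. Then $\Sch(V)=\Sch(Z,\Sch(V_1))$ and $\B^M(V)=\Sch(Z,\B^M(V_1))$. Lifting Schwartz functions gives
\begin{equation}\label{eq:param}
\I(V)=\Sch(Z,\I(V_1))=\{\phi\in\B^M(V)\mid\phi(z,\cdot)\in\I(V_1)\text{ for all }z\in Z\}.
\end{equation}
This proves (1), and shows that a function which is orbital everywhere lies in $\I(V)$. For (3), lift through the surjection provided by (3) for $V_1$, and then cut off in $Z$. The other half of (2) follows from (3) by cutting off with a function of $\rho$.
\end{proof}

From now on $\I(V)$ carries the topology induced from $\B^1(V)$. By the open mapping theorem this is also the quotient topology from $\Sch(V)$.

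\begin{corollary}\label{cor:closed}
Every orbital integral on $G$ lies in some $\CC^M(\Omega)$. For all $M$ and $\Omega$ the orbital integrals in $\CC^M(\Omega)$ form a closed subspace. They are the elements which are orbital everywhere.
\end{corollary}

\begin{proof}
Let $f\in C^\infty_\Omega$. Take a partition for $\Omega$, and use Lemmas \ref{lem:descent} and \ref{lem:bound} and \L ojasiewicz's inequality. We find that $\Delta^MO_f$ is bounded, where $M$ depends only on $\Omega$. Since $zO_f=O_{zf}$, we have $O_f\in\CC^M(\Omega)$. The rest is Lemma \ref{lem:glue}.
\end{proof}

\section{Finitely many germs suffice}

Let $V=Z\oplus V_1$. By Lemma \ref{lem:G} the Shalika germs of $V_1$ form a finitely generated module over the invariants. Choose generators $\Gamma_1,\dots,\Gamma_s$ which are generalized eigenvectors of $E$ and whose span is $E$-stable. We regard them as functions on $V'$. If $V_1=0$ we take $s=1$ and $\Gamma_1=1$.

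We have to show that the germs at the origin also account for the singularities at all other points. The reason is the following unique continuation property.

\begin{lemma}\label{lem:flat}
Let $\Theta$ be an invariant distribution on $V$ which is an eigenvector of $\partial(R)$. Suppose that $t^{-N}\Theta^t\to0$ weakly as $t\to0$, for every $N$. Then $\Theta=0$.
\end{lemma}

\begin{proof}
Let $u$ be the column vector $(a_j\Theta)$, with the $a_j$ of Lemma \ref{lem:finite}(1). Then $Eu=Xu$ for a matrix $X$ over $R$, and $t^{-N}u^t\to0$ for every $N$. Let $P_t(v)$ solve $t\partial_tP_t(v)=-P_t(v)X(tv)$ with $P_1=1$. Then $P_tu^t$ is independent of $t$, so it equals $u$.

On a ball around $0$ where $\|X\|\leq C$, Gronwall's inequality shows that $P_t$ and each of its derivatives in $v$ is $O(t^{-C-1})$ as $t\to0$. The family $t^{-C-2}u^t$, $0<t\leq1$, is equicontinuous by the Banach--Steinhaus theorem. Hence $u=P_tu^t\to0$ on the ball.
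\end{proof}

\begin{theorem}\label{thm:shalika}
For every symmetric module $V$,
$$
\I(V)=\Bigl\{\sum_{k=1}^s(F_k\circ\pi)\Gamma_k\ \Big|\ F_k\in\Sch(\R^r)\Bigr\}.
$$
\end{theorem}

\begin{proof}
We use induction on $\dim V_1$. By \eqref{eq:param} and lifting, it is enough to treat $V=V_1\neq0$. A function $(F\circ\pi)\Gamma_k$ lies in $\F_0$ and decays. By Taylor's formula it has an expansion in Shalika germs. So it lies in $\I(V)$ by Lemma \ref{lem:dyadic}. The resulting mapping $\Sch(\R^r)^s\to\I(V)$ is continuous by the closed graph theorem. We show that it is onto.

Let $0\neq c\in\R^r$, and let $\mathcal E_c$ be the local ring of germs of smooth functions at $c$. Let $\I_c$ be the quotient of $\I(V)$ by the functions which vanish over a neighborhood of $c$. The fiber $\pi\inv(c)$ contains finitely many closed orbits $Lx_i$. By Lemma \ref{lem:descent}, $\I_c$ is the direct sum over $i$ of the spaces of $L_{x_i}$-invariant germs at $0$ of elements of $\I(V_{x_i})$.

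By induction, the germs at $0$ of elements of $\I(V_{x_i})$ form a finitely generated module over the smooth functions of the invariants $\pi_i$ of $V_{x_i}$. On the slice we have $\pi=h\circ\pi_i$, where $h$ is an analytic germ whose complexification is finite. By Malgrange's preparation theorem \cite{Mal} the module is finitely generated over $\mathcal E_c$. The $L_{x_i}$-invariants form a direct summand. Hence $\I_c$ is finitely generated over $\mathcal E_c$.

Let $\m_c$ be the ideal generated by the $p_i-c_i$. Then $\I(V)/\m_c\I(V)=\I_c/\m_c\I_c$ is finite dimensional. Since $\m_c\I(V)$ is a continuous image of a Fr\'echet space and has finite codimension, it is closed. Let $T$ be a functional on the quotient which vanishes on the classes of the $\Gamma_k$. By cutting off near $c$ we can view $T$ as a continuous functional on $\F_0$, and it vanishes on $\Go$. Set $\Theta(f)=T(O_{\hat f})$. This is an invariant tempered distribution and an eigenvector of $\partial(R)$. By Proposition \ref{prop:expansion},
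$$
\Theta^t(f)=T\bigl((O_{\hat f})^t\bigr)=O(t^N)\quad\text{as }t\to0,\text{ for all }N.
$$
Lemma \ref{lem:flat} gives $\Theta=0$, so $T=0$. By Nakayama's lemma the $\Gamma_k$ generate $\I_c$.

A partition of unity on $\R^r$ now shows that every element of $\F_0$ supported in $\{1/2\leq\rho\leq2\}$ has the form $\sum(F_k\circ\pi)\Gamma_k$, with the $F_k$ supported in a fixed compact set. Let $\phi\in\I(V)$. Its expansion is a combination of the $\Gamma_k$ whose coefficients are formal power series in the $p_i$. By Borel's lemma we may assume that the expansion is zero. Write $\phi$ as in \eqref{eq:dyadic} and lift, so that $\psi_j=\sum_k(F_{jk}\circ\pi)\Gamma_k$ with $(F_{jk})_j$ rapid. Dilation by $2^{-j}$ acts on the span of the $\Gamma_k$ by a matrix of norm $O(2^{C|j|})$. Hence the coefficients which result from \eqref{eq:dyadic} converge in $\Sch(\R^r)$.
\end{proof}

\begin{corollary}\label{cor:shalika}
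An invariant function $\phi$ on $G'$ is an orbital integral if and only if the following hold.
\begin{enumerate}
\item $\phi$ vanishes outside $H\Omega K$ for some compact $\Omega$.
\item For every semisimple $x$ there are $F_k\in C^\infty(\R^r)$ such that $\phi^x=\sum(F_k\circ\pi)\Gamma_k$ near $0$. Here $\pi$ and the $\Gamma_k$ are those of $V_x$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{thm:P} and \ref{thm:shalika} and Lemma \ref{lem:descent}, condition (2) says that $\phi$ is orbital everywhere. In that case choose a partition for $\Omega$ such that $\phi=O_{f_i}$ on the support of $\chi_i$. Then $\phi$ is the orbital integral of $\sum\chi_if_i$.
\end{proof}

\section{The Fourier transform and reduction to rank one}

\begin{lemma}\label{lem:fourier}
If $f\in\Sch(V)$ and $O_f=0$, then $O_{\hat f}=0$.
\end{lemma}

\begin{proof}
Let $v\in V'$ and let $\mu$ be the tempered measure $f\mapsto O_f(v)$. It is annihilated by $\liel$ and by the ideal of the smooth closed irreducible variety $L_\C v$. The symbols of these operators define the reduced conormal bundle of $L_\C v$. Hence $\mu$ generates a simple module over the Weyl algebra of $V$.

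The conormal space at $v$ is a Cartan subspace, on which $\Delta$ is not identically zero. So $\partial(\Delta)^N\mu\neq0$ for every $N$, and $\mu=a\partial(\Delta)^N\mu$ for some $a$ in the Weyl algebra. Projecting to the invariants, we can take $a\in\D$. Let $\Theta=\hat\mu$. It follows that for every $N$ there is a $D\in\D$ with $\Theta(f)=\Theta(\Delta^NDf)$.

Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and set $g_\epsilon=(1-\chi(\Delta/\epsilon))\chi(\epsilon\rho)\Delta^NDf$. If $N$ exceeds the order of $\Theta$, then $\Theta(g_\epsilon)\to\Theta(f)$ as $\epsilon\to0$. The function $g_\epsilon$ is supported over a compact subset of $\pi(V')$, and its orbital integrals vanish. On $V'$ the action is locally a product, so there $\Theta$ is given by a distribution on $V'/L$ applied to orbital integrals. By continuity this formula applies to $g_\epsilon$. Hence $\Theta(g_\epsilon)=0$, and $O_{\hat f}(v)=\Theta(f)=0$.
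\end{proof}

Thus the Fourier transform induces a bijection $\phi\mapsto\hat\phi$ of $\I(V)$. It carries $\partial(q)$ to $q$ and $E$ to $-E-n$.

\begin{theorem}\label{thm:hartogs}
Let $V=V_1$ have rank at least $2$. Then the $A$-module $\mathcal N(V)=(\G\cap\F_0)/\Go$ is finite dimensional. If $V$ is robust, then $\mathcal N(V)=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:G} we can embed $\G$ in a finitely generated graded free $R$-module $P$. Let $-c$ be a lower bound for the real parts of the degrees in $P$. Suppose that a function $\psi_0\neq0$ on $V'$ satisfies $q\psi_0\in\G_{\nu+\deg q}$ for all homogeneous $q\in\m^N$. Set $u_i=p_i^N\psi_0$ for $i=1,2$. Then $p_2^Nu_1=p_1^Nu_2$, so $u_1=p_1^Nu$ for a nonzero $u\in P$ of degree $\nu$. Hence
\begin{equation}\label{eq:lower}
\re\nu\geq-c.
\end{equation}

Let $\gamma\in\G_\lambda\cap\F_0$, where $\re\lambda>c-n$. We show that $\gamma\in\Go$, which proves the first assertion. Choose $k$ and $N$ such that $(E-\lambda)^k$ and $\partial(\m^N)$ annihilate $\gamma$. Set $\phi=\chi(\rho)\gamma$, where $\chi$ has compact support and equals $1$ near $0$. The functions $(E-\lambda)^k\phi$ and $\partial(q)\phi$, $q\in\m^N$, lie in $\F_0$ and are supported in an annulus. So they lie in $\I(V)$. Let $\beta$ and $\psi^{(q)}$ be their Fourier transforms.

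We have $q'\psi^{(q)}=q\psi^{(q')}$ for $q,q'\in\m^N$. Hence $\psi^{(q)}=q\psi$ for a single function $\psi$ on $V'$. Taking $q=\rho^{2dN}$ we see that $\psi$ lies in $\F_0$, decays and has an expansion $\sum\psi_\nu$. Set $\mu=-\lambda-n$. For $q$ homogeneous of degree $e$ we have $\partial(q)(E-\lambda)^k=(E+e-\lambda)^k\partial(q)$, so
$$
q\beta=(\mu+e-E)^k(q\psi)=q(\mu-E)^k\psi.
$$
Thus $(\mu-E)^k\psi_\nu=\beta_\nu\in\Go_\nu$ for all $\nu$. For $\nu\neq\mu$ this gives $\psi_\nu\in\Go_\nu$. Moreover $q\psi_\mu$ is a term of $\psi^{(q)}$ for every homogeneous $q\in\m^N$, and $\re\mu<-c$. So $\psi_\mu=0$ by \eqref{eq:lower}.

By Lemma \ref{lem:dyadic}, $\psi\in\I(V)$. Write $\psi=\hat\phi_1$ with $\phi_1\in\I(V)$. Then $(E-\lambda)^k(\phi-\phi_1)=0$. Since $\phi-\phi_1$ decays, it is zero. Hence $\phi\in\I(V)$ and $\gamma=\phi_\lambda\in\Go$.

The algebra $A$ is the image of the radial parts mapping for $V_\C$. By \cite{BLNS} it is a spherical rational Cherednik algebra, and it is a simple ring when each irreducible factor is nice or has all $(m_\alpha+m_{2\alpha})/2$ integral (for nice pairs see also \cite{LS}). An infinite dimensional simple algebra has no nonzero finite dimensional module.
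\end{proof}

\begin{corollary}\label{cor:defect}
Let $x\in G$ have depth at least $2$, and write $V_x=Z\oplus V_1$. Let $\phi\in\CC^M(\Omega)$ be orbital at the semisimple points near $x$ of smaller depth. For $z\in Z$ near $0$, let $o(z)\in\mathcal N(V_1)$ be the class of the expansion of $\phi^x(z,\cdot)$. Then $o$ is smooth, and $\phi$ is orbital at $x$ if and only if $o$ vanishes near $0$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:growth}, $\psi=(\chi_x\phi)^x$ lies in some $\B^{M'}(V_x)$. The semisimple points of $V_0$ outside $Z$ have smaller depth than $x$, so $\psi(z,\cdot)\in\F_0$ for all $z$. By Proposition \ref{prop:expansion} its terms lie in $\G\cap\F_0$ and depend smoothly on $z$. If $\phi$ is orbital at $x$, they are Shalika germs for $z$ near $0$. Conversely, suppose that $o$ vanishes near $0$, and shrink the support of $\chi_x$. Then $\psi\in\I(V_x)$ by \eqref{eq:I} and \eqref{eq:param}. By Theorem \ref{thm:P} and Lemma \ref{lem:descent}, $\phi$ is orbital at $x$.
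\end{proof}

\begin{theorem}\label{thm:main}
Suppose that the transversals of $G$ at the points of depth at least $2$ are robust. A smooth $H\times K$-invariant function $\phi$ on $G'$ equals $O_f$ for some $f\in C_c^\infty(G)$ if and only if the following hold.
\begin{enumerate}
\item $\phi$ vanishes outside $H\Omega K$ for some compact $\Omega$.
\item There is an $M$ such that $\Delta^Mz\phi$ is bounded for every $z\in\ZZ$.
\item At each point $x$ of depth $1$, $\phi^x$ satisfies the conditions of Proposition \ref{prop:rankone}.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Corollary \ref{cor:closed}, Lemma \ref{lem:descent} and Proposition \ref{prop:rankone}. Suppose that they hold. Then $\phi$ is orbital at the points of depth $0$ and $1$. By induction on the depth, using Corollary \ref{cor:defect} and Theorem \ref{thm:hartogs}, it is orbital everywhere. Now apply Corollary \ref{cor:closed}.
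\end{proof}

\begin{remark}
Suppose that $\sigma$ and $\theta$ are $G_\C$-conjugate and that $(\lieg,\sigma)$ is robust. Then its restricted root system is reduced. The complexified transversals come from centralizers of elements of a maximal $\sigma$-split torus. Their root systems are subsystems with the same multiplicities, so they are robust and Theorem \ref{thm:main} applies.
\end{remark}

Let $\tilde G$ be a second real form of $G_\C$ for which $\sigma$ and $\theta$ are defined over $\R$, with subgroups $\tilde H$ and $\tilde K$. Suppose that both forms induce the same real structure on the categorical quotient $\mathfrak c$ of $G_\C$ by $G_\C^\sigma\times G_\C^\theta$. Consider the pairs $(\tilde y,y)$ of double cosets which lie over the same point of the principal stratum $\mathfrak c^0$. Let $\omega$ be a bounded locally constant function on the set of these pairs. For $f\in C_c^\infty(G)$ define the \emph{transfer\/} $f^\omega(\tilde y)=\sum_y\omega(\tilde y,y)O_f(y)$.

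\begin{corollary}\label{cor:transfer}
Suppose that the transversals of $\tilde G$ are robust. Then $f^\omega$ is an orbital integral on $\tilde G$ if and only if it extends smoothly to $\tilde G'$ and satisfies condition (3) of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
The closed real double cosets over a compact subset of $\mathfrak c$ all meet one compact set \cite{RS}. This gives (1). By the slice theorem, the double cosets over $\mathfrak c^0$ form a finite covering of a union of components of $\mathfrak c^0(\R)$. Now $\Delta$ is a function on $\mathfrak c$, and each $z\in\ZZ$ acts for both forms through the same differential operator on $\mathfrak c^0$. Hence $zf^\omega=(zf)^\omega$, and (2) for $f^\omega$ follows from (2) for $O_f$.
\end{proof}

\section{Some examples}

\begin{example}
Let $G=\SL_2(\R)$, let $H$ be the diagonal torus and let $K=\operatorname{SO}(1,1)$, as in \cite[\S 5]{HS}. Then $G/K$ is the hyperboloid $x^2+y^2=1+z^2$, and the regular $H$-orbits are the branches of the hyperbolas $y^2-z^2=t$, where $t=1-x^2\neq0$. The space of closed double cosets is a circle crossed by two lines. At each crossing $(p,q)=(1,1)$. Let $\phi_1$, $\phi_3$ be the values of $\phi$ on the two edges with $t>0$, and $\phi_2$, $\phi_4$ its values on those with $t<0$. A function with bounded support which is smooth on the open edges is an orbital integral if and only if two conditions hold at each crossing. First, $\phi_1-\phi_3$ and $\phi_2-\phi_4$ are smooth up to $t=0$. Second, $\phi_1+\phi_3$ and $\phi_2+\phi_4$ are the two halves of one function $a(t)+b(t)\log|t|$ with $a$ and $b$ smooth.
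\end{example}

\begin{example}
Let $G=G_1\times G_1$, with $H=K$ the diagonal. All multiplicities are $2$. At a point of depth $1$, $V_1$ is $\mathfrak{su}_2$ or $\mathfrak{sl}_2(\R)$. In the second case $(p,q)=(2,1)$ and $\eta=(-t)_+^{1/2}$, and Proposition \ref{prop:rankone} is Harish-Chandra's jump relation. Theorem \ref{thm:main} becomes the theorem of Bouaziz \cite{B2}, with the boundedness of all derivatives of the normalized function weakened to (2).
\end{example}

\begin{example}
Let $G=\GL_n(\R)$, and let $H$ and $K$ be the orthogonal groups of nondegenerate quadratic forms $b_1$ and $b_2$ of arbitrary signatures. A double coset is an $H$-conjugacy class of $b_1$-selfadjoint operators $T$ such that $b_1(T\cdot,\cdot)$ has the signature of $b_2$. It is closed when $T$ is semisimple. The complexified transversals are products of pairs $(\mathfrak{gl}_m,\mathfrak{so}_m)$. All multiplicities are $1$, so Theorem \ref{thm:main} applies for every $n$.

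A regular double coset is given by $n$ distinct eigenvalues together with the sign of $b_1$ on each real eigenline. At a point of depth $1$ there is one double real eigenvalue and the others are simple. Let $t=(\lambda_1-\lambda_2)^2$, where $\lambda_1$ and $\lambda_2$ are the colliding eigenvalues.

\smallskip
\noindent Case 1: $b_1$ is definite on the eigenplane. Then $t\geq0$, and the condition is that $\phi$ be smooth up to $t=0$.

\smallskip
\noindent Case 2: $b_1$ is indefinite on the eigenplane. Over $t>0$ there are two sheets, distinguished by the order of the signs. Let $\phi_{+-}$ and $\phi_{-+}$ be the values of $\phi$ on them. Over $t<0$ there is one sheet, with value $\phi_\C$, since $\Orth(1,1)$ interchanges the two components of the quadric. The conditions are that $\phi_{+-}-\phi_{-+}$ be smooth up to $t=0$, and that $\phi_{+-}+\phi_{-+}$ and $2\phi_\C$ be the two halves of one function $a+b\log|t|$ with $a$ and $b$ smooth.

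\smallskip
For a moderate function no further condition is needed where three or more eigenvalues collide, where several pairs collide at once, or where two nonreal eigenvalues collide off the real axis.
\end{example}

\end{document}
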